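# Complete constant scalar curvature Kähler metrics on truncated Kähler cones, without the Einstein condition

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $S$ be a compact connected Sasaki manifold of dimension $2m+1\ge3$. Let $C(S)$ be its Kähler cone without the apex, with radial function $r$, and put $U_\gamma=\{0<r<\gamma\}$. We write csc for constant scalar curvature.

### Known results

Futaki [F, Theorem 1.1] proved that if $S$ is Sasaki–Einstein, then:

* **(a)** $C(S)$ has a complete scalar-flat Kähler metric.
* **(b)** For each $c<0$, some $U_\gamma$ has a complete Kähler metric of scalar curvature $c$.

By [FOW], this applies to toric cones of constant height, after a change of Sasaki structure.

The proof is the momentum construction of Hwang–Singer [HS]. It uses only that the transverse scalar curvature is constant, and positive in (a). It therefore also covers the csc Sasaki manifolds found since, such as those in [L1, BHLT, X]. Related constructions are [FYZ, Fe] and the Kähler–Einstein metrics of [DFS].

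All constructions on $U_\gamma$ that I know of need a csc base. This restriction is natural: Auvray [Au] showed that a csc metric of Poincaré type forces a csc metric on the divisor. Extremal Sasaki metrics are governed by stability conditions [L2, ACL, JP]. A Sasaki cone may contain no extremal metric, or extremal metrics but no csc one [BHLT].

### New results

**Theorem A.** *Suppose the Reeb foliation of $S$ carries a transverse extremal Kähler form $\alpha$, in any basic cohomology class. Then for all $c<0$ and $\gamma>0$, the manifold $U_\gamma$ has a complete Kähler metric of constant scalar curvature $c$.*

No relation between $\alpha$ and the Sasaki metric is assumed. The theorem covers every extremal Sasaki manifold. It also covers the punctured disc bundle of every negatively curved Hermitian line bundle over a compact manifold that has an extremal metric in some Kähler class.

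In the toric case no hypothesis remains.

**Theorem B.** *Let $S$ be any compact toric Sasaki manifold.*

1. *By changing the Reeb field and then the transverse Kähler potential, $S$ can be deformed to an extremal Sasaki manifold.*
2. *The conclusion of Theorem A holds for $S$, with its original radial function.*

**Theorem C.** *There is a compact toric Sasaki $5$-manifold such that no toric Sasaki structure with the same moment cone has constant scalar curvature, whatever the Reeb field.*

Thus "extremal" cannot be replaced by "csc" in B(1), and B(2) cannot be obtained by applying Futaki's construction to a better toric Sasaki structure. Theorem C also answers negatively, for toric structures, the csc form of a question raised in [Bo, after Theorem 5.2].

These results strengthen part (b) of Futaki's theorem. I do not claim an improvement of part (a).

The idea for Theorem A is to let the reduced metrics drift along a holomorphic flow as one moves down the cusp. Cusps that are not of Poincaré type occur in the explicit toric examples of [AAS]. We use the circle-invariant formalism of Pedersen–Poon [PP], an adiabatic limit in the spirit of [Fi], and the deformation argument of LeBrun–Simanca [LS].

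## 2. The momentum construction in a moving frame

Dilating the cone and rescaling the metric, it suffices to treat $\gamma=1$ and one value $c<0$.

Let $\eta$ be the contact form, $t=\log r^2$ and $\theta=i\partial\bar\partial t$. Then $\theta$ is a transverse Kähler form. Functions and forms on $S$ are basic unless stated otherwise. We write $dd^c$ for the transverse operator $i\partial_B\bar\partial_B$, and set $\Delta_\omega=\operatorname{tr}_\omega dd^c$ and $s(\omega)=\operatorname{tr}_\omega\operatorname{Ric}(\omega)$. Elliptic theory and the $\partial\bar\partial$-lemma hold for basic forms [EK].

Let $\mathcal K$ be the finite-dimensional space of real functions $h$ for which $\operatorname{grad}^{1,0}_\alpha h$ is transversally holomorphic. Extremality means $s(\alpha)\in\mathcal K$. Let $V_h$ be the real part of this gradient, lifted to $\ker\eta$. Then $\mathcal L_{V_h}$ commutes with $dd^c$, and
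$$\mathcal L_{V_h}\alpha=dd^ch,\qquad \mathcal L_{V_h}\theta=dd^c\nu_h,$$
where $\nu_h$ is normalized to have mean zero.

The derivative of $u\mapsto s(\alpha+dd^cu)$ at $0$ is $-\mathbb L+V_{s(\alpha)}$. Here the Lichnerowicz operator $\mathbb L$ is self-adjoint and nonnegative, its kernel is $\mathcal K$, and $\mathbb L-\Delta_\alpha^2$ has order two.

Let $x\in\mathbb R$, $\tau=e^x$ and $\varepsilon>0$. For a function $\psi$ on $\mathbb R\times S$ and a path $h:\mathbb R\to\mathcal K$, define
$$
\begin{aligned}
&D=\partial_x+\varepsilon\mathcal L_{V_h},\qquad \omega=\alpha+\tau\theta+\varepsilon\,dd^c\psi,\qquad p=D\psi+h+\tau\nu_h,\\
&W=p-Dp-\tau\nu_h,\qquad q=\operatorname{tr}_\omega(\tau\theta+\varepsilon\,dd^cp),\\
&E(\psi,h)=(D+q+2)(D+q+1)W^{-1}-\varepsilon\big(s(\omega)+\Delta_\omega\log W\big)-2 .
\end{aligned}\tag{1}
$$
Direct differentiation gives
$$D\omega=\tau\theta+\varepsilon\,dd^cp,\qquad (D^2-D)\omega=-\varepsilon\,dd^cW,\qquad D(\omega^m)=q\,\omega^m.\tag{2}$$

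**Lemma 1.** *Suppose that $\omega>0$, that $W$ lies between two positive constants, and that $E=0$. Suppose also that on $\{x\ge0\}$ the function $p$ is bounded and $h$ equals a real constant $\kappa$. Then $U_1$ has a complete Kähler metric of scalar curvature $-2/\varepsilon$.*

*Proof.* Let $F_x$ be the flow of the time-dependent field $\varepsilon V_{h(x)}$, with $F_x=\mathrm{id}$ for $x\ge0$. Put $\hat\omega=F_x^*\omega$ and $w=\varepsilon\tau^{-2}F_x^*W$. Since $\partial_xF_x^*=F_x^*D$, (2) gives $\hat\omega_{\tau\tau}=-dd^cw$.

Let $\Psi$ be the solution of $\Psi_{\tau\tau}=-w$ that equals $\varepsilon(\psi+\kappa x)$ for $x\ge0$. Then $\hat\omega=\alpha+\tau\theta+dd^c\Psi$, because both sides agree for $\tau\ge1$ and have the same second $\tau$-derivative.

The function $-\Psi_\tau$ has derivative $w\asymp\tau^{-2}$ and equals $-\varepsilon p/\tau$ for $\tau\ge1$. So it increases from $-\infty$ to $0$, and $t=-\Psi_\tau$ identifies $(0,\infty)\times S$ with $U_1$. Using $\bar\partial t=w\bar\partial\tau-\bar\partial_B\Psi_\tau$, we get the Kähler form
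$$\Omega:=\alpha+i\partial\bar\partial(\Psi+t\tau)=\hat\omega+w\,i\partial\tau\wedge\bar\partial\tau .$$

Take holomorphic coordinates $(\zeta,z)$ with $z$ transverse and $t-\zeta-\bar\zeta$ a function of $z$. Put $Q=\det\hat\omega$. Then $\det\Omega=Q/w$, and the volume form is a constant multiple of $\hat\omega^m\wedge d\tau\wedge\eta$. Hence
$$\Delta_\Omega u=\Delta_{\hat\omega}u+Q^{-1}(Qw^{-1}u_\tau)_\tau\quad\text{for }u=u(\tau,z).$$
Taking $u=-\log(Q/w)$ and using (2),
$$s(\Omega)=s(\hat\omega)+\Delta_{\hat\omega}\log w-Q^{-1}(Q/w)_{\tau\tau}=-\varepsilon^{-1}F_x^*(E+2).$$
Finally, $x$ is proper on $U_1$ and $|\partial x|^2_\Omega=(\tau^2w)^{-1}$ is bounded. So $\Omega$ is complete. ∎

## 3. An approximate solution

From now on $\varepsilon$ is small and constants are independent of it. A tensor on $\mathbb R\times S$ is called $O(\mu)$ if it and its derivatives for the product metric, up to a fixed large order, are bounded by $C\mu$. Fix a cutoff $\chi(x)$ equal to $1$ for $x\le-1$ and to $0$ for $x\ge0$. Put
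$$\sigma=\frac{\tau}{1+\tau},\qquad \delta=\Big(\frac{\varepsilon}{1+\tau}\Big)^{1/2},\qquad\kappa=\frac{(m+1)(m+2)}2 .$$

**The cusp.** Let $E^c$ be the operator obtained by setting $\tau=0$ in (1). Evaluate it on $x$-independent data $\psi=u/\varepsilon$ and $h=1+\varepsilon k$, with $k\in\mathcal K$. Then
$$D=\varepsilon^2V_k,\qquad p=1+\varepsilon(k+V_ku),\qquad q=O(\varepsilon^2).$$
So $E^c=\varepsilon G(\varepsilon,u,k)$, where $G$ is a smooth map from an open subset of $\mathbb R\times H^{N+4}(S)\times\mathcal K$ to $H^N(S)$, with $N$ as large as we wish. Moreover
$$G(0,u,k)=-2(k+V_ku)-s(\alpha+dd^cu).$$

This vanishes at $(u,k)=(0,-s(\alpha)/2)$. Its derivative there is $(\dot u,\dot k)\mapsto\mathbb L\dot u-2\dot k$, which is an isomorphism when $\dot u$ is restricted to $\mathcal K^\perp$. The implicit function theorem gives $u_\varepsilon=O(\varepsilon)$ and $k_\varepsilon=O(1)$ with
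$$G(\varepsilon,u_\varepsilon,k_\varepsilon)=0,\qquad \partial_uG(\varepsilon,u_\varepsilon,k_\varepsilon)=\mathbb L+O(\varepsilon).\tag{3}$$
The last error is a fourth-order differential operator with $O(\varepsilon)$ coefficients.

**The equation at $\varepsilon=0$.** The function $Q_0=(\alpha+\tau\theta)^m/\alpha^m$ is a polynomial of degree $m$ in $\tau$ whose coefficients are positive functions on $S$. Set
$$\varphi_0=\frac2{Q_0}\int_0^\tau(\tau-\tau')Q_0(\tau')\,d\tau',\qquad W_0=\frac{\tau^2}{\varphi_0}.$$
Then $W_0$ is positive and smooth as a function of $\sigma\in[0,1]$ and the point of $S$. It equals $1$ at $\sigma=0$ and $\kappa$ at $\sigma=1$. Define
$$p_0(x)=\int_0^\infty e^{-x'}W_0(x+x')\,dx',\qquad h_0=\chi+(1-\chi)\kappa,\qquad\psi_0=\int_{-\infty}^x(p_0-h_0).$$
We have $\psi_0=O(\sigma^{3/4})$, and for $x\ge0$ the function $\psi_0$ is smooth in $y=1/\tau\in[0,1]$. Since $(1-\partial_x)p_0=W_0$, at $\varepsilon=0$ we get
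$$E(\psi_0,h_0)=Q_0^{-1}(Q_0\varphi_0)_{\tau\tau}-2=0.$$

**The outer end.** Put
$$h_*=h_0+\varepsilon\chi k_\varepsilon,\qquad \psi_*=\psi_0+u_\varepsilon/\varepsilon+(1-\chi)\sum_{j=1}^mf_jy^j,$$
where the functions $f_j$ on $S$ are chosen as follows.

When all $f_j$ vanish, $E=O(\varepsilon)$. On $x\ge0$ it is smooth in $y$, and its $y$-derivatives are also $O(\varepsilon)$. It vanishes at $y=0$, where $q=m$ and $W=\kappa$.

Adding $fy^j$ to $\psi$ changes $W$ by $-j(j+1)fy^j$. It changes $y\omega$ and $q$ by $O(y^{j+1})$. So it changes $E$ by
$$\kappa^{-2}j(j+1)(m+1-j)(m+2-j)\,fy^j+O(y^{j+1}).$$
We can therefore choose $f_1,\dots,f_m=O(\varepsilon)$ successively to remove the terms of order $y,\dots,y^m$.

On $x\le-1$, the pair $(\psi_*,h_*)$ differs from the exact solution of $E^c=0$ by $O(\sigma^{3/4})$. Write a star for the quantities (1) evaluated at $(\psi_*,h_*)$. We have obtained
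$$E_*=O\big(\varepsilon(1+\tau)^{-m-1}\big),\qquad E_*=O(\sigma^{3/4}),\qquad W_*=W_0+O(\varepsilon),\qquad \psi_*,p_*=O(1).\tag{4}$$

## 4. Function spaces and the nonlinear estimate

Fix $l=m+10$, and let $\nabla$ denote differentiation along $S$. Define
$$\|f\|_Y=\|(1+\tau)^{(m+1)/2}f\|_{H^l(\mathbb R\times S)},\qquad \|f\|_Z=\sup_{n\in\mathbb Z}\|f\|_{H^l([n,n+1]\times S)},$$
$$\|f\|_{Y_j}=\sum_{a+b\le j}\|\delta^b\partial_x^a\nabla^bf\|_Y,$$
and define $Z_j$ in the same way. Uniformly in $\varepsilon$, each $Z_j$ is a Banach algebra and $Z_j\cdot Y_j\subset Y_j\subset Z_j$.

Taking the geometric mean of the two bounds for $E_*$ on $x\le0$, we get from (4)
$$\|E_*\|_Y\le C\varepsilon^{1/2}.\tag{5}$$

Let $X$ be the Banach space of pairs $(\phi,h)$, with $h:\mathbb R\to\mathcal K$ supported in $x\le0$, and norm
$$\|(\phi,h)\|_X=\|\partial_x\phi\|_{Y_3}+\|\sigma^{1/2}\phi\|_{Y_4}+\sum_{b\le4}\|\delta^4\nabla^b\phi\|_Y+\|h\|_{H^{l+3}}.$$
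We write $\|\phi\|_X$ when $h=0$. We claim that
$$\sum_{b\le2}\|\delta^2\nabla^b\phi\|_Z\le C\|\phi\|_X.\tag{6}$$
This is immediate on $x\ge0$, and for all derivatives that involve $\partial_x$. The remaining derivatives are bounded by
$$\sup_{x\le0}\varepsilon^2\|\phi(x)\|^2_{H^{l+2}(S)}\le C\int_{-\infty}^0\|\partial_x\phi\|_{H^l(S)}\,\|\varepsilon^2\phi\|_{H^{l+4}(S)}\,dx .$$

**Lemma 2.** *On a ball about $0$ in $X$ of radius independent of $\varepsilon$, the map $\mathcal E(\phi,h)=E(\psi_*+\phi,h_*+h)$ is smooth into $Y$, with uniformly bounded second derivative.*

*Proof.* The expression $E$ is rational in the derivatives of its arguments. By Cauchy's estimates, it suffices to bound $\mathcal E$ on a small fixed ball in the complexification of $X$. Below, "$\in$" includes a bound by $C\|(\phi,h)\|_X$.

Put $\beta=\delta^2dd^c\phi=(\omega-\omega_*)/(1+\tau)$. The definition of $X$ and (6) give
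$$\delta^2\nabla\phi\in Z_3,\qquad\delta^4\nabla\phi\in Y_3,\qquad\beta\in Z_1,\qquad(\sigma+\delta^2)\beta\in Y_1 .$$
In particular $(1+\tau)\omega^{-1}$ is bounded in $Z_1$. Also $D:Y_j\to Y_{j-1}$ is bounded for $1\le j\le3$. Next,
$$p-p_*=\partial_x\phi+\varepsilon^2\chi V_{k_\varepsilon}\phi+\varepsilon V_h(\psi_*+\phi)+h+\tau\nu_h\in Y_3 .$$
Hence $W-W_*$, $W^{-1}-W_*^{-1}$ and $\log(W/W_*)$ lie in $Y_2$.

Since $\tau\theta+\varepsilon\,dd^cp_*=(1+\tau)\,O(\sigma+\delta^2)$, we also get $q-q_*\in Y_1$. This bounds in $Y$ every term of $\mathcal E-E_*$ except $\varepsilon(s(\omega)-s(\omega_*))$.

That difference is a sum of terms $\delta^2\nabla^b\beta$ with $b\le2$ and $\delta^2\nabla\beta\otimes\nabla\beta$, with coefficients bounded in $Z$. Terms of the first kind lie in $Y$ by the definition of $X$. For the second kind, integration by parts along $S$ gives, on each unit slab,
$$\|\nabla\beta\|_{H^l}^2\le C\|\beta\|_{H^l}\sum_{b\le2}\|\nabla^b\beta\|_{H^l}.$$
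Therefore $\|\delta^2\nabla\beta\otimes\nabla\beta\|_Y\le C\|\beta\|_Z\sum_{b\le2}\|\delta^2\nabla^b\beta\|_Y$. ∎

## 5. The linear estimate

**Lemma 3.** *For small $\varepsilon$, the derivative $d\mathcal E_0(\phi,h)=L_1\phi+L_2h$ has a right inverse $Y\to X$ that is bounded independently of $\varepsilon$.*

*Proof.* Say that an operator $\sum_{a+b\le4}c_{ab}\,\delta^b\partial_x^a\nabla^b$ has *size* $\mu$ if all $c_{ab}$ are $O(\mu)$.

**Step 1: model operators.** Put $\Delta_\tau=\Delta_{\alpha+\tau\theta}$ and
$$A\phi=\varphi_0\phi_{\tau\tau}+\varepsilon\Delta_\tau\phi,\qquad A^*f=Q_0^{-1}(Q_0\varphi_0f)_{\tau\tau}+\varepsilon\Delta_\tau f,\qquad P=A^*A-2\varepsilon\Delta_\tau .$$
Then $L_1-P$ has size $\varepsilon^{1/2}$.

To see this, note that the field $\varepsilon V_{h_*}$ is $O(\varepsilon^2)$ and supported in $x\le0$, so it may be dropped. With $Q=\det\omega$ and $\varphi=\tau^2/W$, we then have
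$$E=Q^{-1}(Q\varphi)_{\tau\tau}+\varepsilon\Delta_\omega\log(Q\varphi)-2 .$$
Up to errors of the stated size, $\log Q$ varies by $\varepsilon\Delta_\tau\phi$ and $\log(Q\varphi)$ varies by $A\phi$. The variation of the factor $Q^{-1}$ gives $-2\varepsilon\Delta_\tau\phi$. The variation of $\Delta_\omega$ gives a term of size $\varepsilon$.

Let $B=\partial_x^2+\partial_x$. On $x\le0$, the operator $P$ differs by size $\sigma$ from its limit at $-\infty$, which is
$$P^-=(B+\varepsilon\Delta_\alpha)^2-2B .$$
Likewise, on $x\le0$, $L_1$ differs by size $\sigma^{3/4}$ from the linearization $L^c$ of $E^c$ in $\psi$ at the cusp solution.

Let $\Lambda=\mathbb L^{1/2}$. Then $\Lambda+\Delta_\alpha$ has order at most one. This follows from Seeley's theorem on powers of elliptic operators [Se], applied to a Reeb-invariant self-adjoint extension of $\mathbb L$ to all functions on $S$ whose leading part is a squared Laplacian. Define
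$$P^c=(B-\varepsilon\Lambda)^2-2B,\qquad P'=P+\chi(P^c-P^-).$$
Since
$$P^c-P^-=-2\varepsilon B(\Lambda+\Delta_\alpha)+\varepsilon^2(\mathbb L-\Delta_\alpha^2),$$
the operator $P'-P:\sigma^{-1/2}Y_4\to\sigma^{-1/2}Y$ has norm $O(\varepsilon^{1/2})$.

**Step 2: $P$, and hence $P'$, is uniformly invertible from $\sigma^{-1/2}Y_4$ to $\sigma^{-1/2}Y$.**

In this step we allow non-basic functions. Let $g_\tau$ be the sum of the transverse metric of $\alpha+\tau\theta$ and $(1+\tau)\eta^2$. Extend $\Delta_\tau$ as half the Laplacian of $g_\tau$.

Use the $L^2$ norm of the measure $Q_0\,d\tau\wedge\alpha^m\wedge\eta$. This measure is comparable to $\sigma(1+\tau)^{m+1}dx\,d\mathrm{vol}_S$, which is the weight of $\sigma^{-1/2}Y$. For compactly supported $\phi$,
$$\langle P\phi,\phi\rangle=\|A\phi\|^2+\varepsilon\|d_S\phi\|^2,$$
where $d_S\phi$ is measured with $g_\tau$. Put
$$T\phi=(Q_0\varphi_0)^{-1}\int_0^\tau(\tau-\tau')\,Q_0\phi\,d\tau' .$$
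Let $\mathcal H$ denote averaging over $(0,\tau)$ with respect to $Q_0\,d\tau$. It is bounded on $L^2$ by Hardy's inequality. Since $\varphi_0\asymp\tau^2$, and both $Q_0$ and $g_\tau$ increase with $\tau$,
$$|T\phi|\le C\mathcal H|\phi|,\qquad |d_ST\phi|\le C\mathcal H(|\phi|+|d_S\phi|).$$
Now
$$\|\phi\|^2=\langle\varphi_0\phi_{\tau\tau},T\phi\rangle=\langle A\phi,T\phi\rangle+\tfrac\varepsilon2\langle d_S\phi,d_ST\phi\rangle .$$
It follows that $\|\phi\|^2\le C\langle P\phi,\phi\rangle$. So the Friedrichs extension of $P$ has a uniformly bounded inverse on $L^2$.

The metrics $dx^2+\delta^{-2}g_0$ have uniformly bounded geometry, and $P$ is uniformly elliptic for them. Summing interior estimates against the weight, whose logarithm has bounded derivatives, proves the claim for $l=0$. Injectivity follows from the density of compactly supported functions.

The commutator of $P$ with $\partial_x$, or with a fixed vector field on $S$, has size $1$. So difference quotients and induction give the claim for every $l$. The inverse commutes with the Reeb flow, and therefore preserves basic functions.

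**Step 3: improvement in the cusp.** Given $f\in Y$, let $\tilde\phi=(P')^{-1}f$ and $v=\chi\tilde\phi$. Then
$$P^cv=\chi f+\chi(P^c-P')\tilde\phi+[P^c,\chi]\tilde\phi .$$
On $x\le-1$, the operator $P^c-P'=P^--P$ has size $\sigma$. So Step 2 gives $\|P^cv\|_{H^l}\le C\|f\|_Y$.

Decompose $v=v^\parallel+v^\perp$ according to $\mathcal K\oplus\mathcal K^\perp$. On an eigenspace of $\varepsilon\Lambda$ with eigenvalue $\lambda>0$,
$$P^c=(B-b_+)(B-b_-),\qquad b_\pm=\lambda+1\pm\sqrt{2\lambda+1}.$$
Here $b_+\asymp1+\lambda$ and $b_-\asymp\lambda^2/(1+\lambda)$.

In the strip $-\frac12\le\operatorname{Re}z\le0$ we have $\operatorname{Re}(z^2+z)\le0$. So this ordinary differential operator has no characteristic root in the strip, and its Green functions on $e^{-x/2}L^2$ and on $L^2$ coincide. Each component of $v^\perp$ lies in $e^{-x/2}L^2$, and its image under $P^c$ lies in both spaces. Hence the component is the $L^2$ solution.

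At $z=i\zeta$, the modulus of the symbol is comparable to
$$(1+\lambda+\zeta^2)\Big(\frac{\lambda^2}{1+\lambda}+|\zeta|+\zeta^2\Big)\ \ge\ C^{-1}\Big(\lambda^2+|\zeta|(1+\lambda+\zeta^2)^{3/2}\Big).$$
On $\mathcal K^\perp$, the operator $\Lambda^2$ controls all derivatives of order at most four. Plancherel's theorem therefore gives
$$\|\partial_xv^\perp\|_{Y_3}+\sum_{b\le4}\|\delta^4\nabla^bv^\perp\|_Y\le C\|f\|_Y.$$

On $\mathcal K$ we have $P^c=(\partial_x-1)(\partial_x+1)(\partial_x+2)\partial_x$. The same argument, applied to the first three factors, gives $\|\partial_xv^\parallel\|_{H^{l+3}}\le C\|f\|_Y$. Step 2 also bounds $\|e^{x/2}v^\parallel\|_{H^{l+4}}$. Set
$$\hat v=v^\parallel+\tau\nu_{v^\parallel},\qquad h=\partial_xv^\parallel,\qquad \phi=\tilde\phi-\hat v=(1-\chi)\tilde\phi+v^\perp-\tau\nu_{v^\parallel}.$$
These estimates show that $\|(\phi,h)\|_X\le C\|f\|_Y$.

**Step 4: the error.** We have
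$$L_1\phi+L_2h-f=(L_1-P')\phi+(L_2h-P'\hat v).$$
For the first term, write
$$L_1-P'=\big[(L_1-P)-\chi(L^c-P^-)\big]+\chi(L^c-P^c).$$
By Step 1, the bracket has size $\min(\varepsilon^{1/2},\sigma^{3/4})\le\varepsilon^{1/6}\sigma^{1/2}$.

The terms of $\chi(L^c-P^c)\phi$ that contain $\partial_x$ are bounded in $Y$ by $C\varepsilon^{1/2}\|\partial_x\phi\|_{Y_3}$. The remaining part of $L^c-P^c$ is its action on $x$-independent functions. By (3), this is $\varepsilon^2(\partial_uG-\mathbb L)$, a fourth-order operator with $O(\varepsilon^3)$ coefficients. Hence
$$\|(L_1-P')\phi\|_Y\le C\varepsilon^{1/6}\|\phi\|_X .$$

For the second term, let $P^0$ be $P$ with $\varepsilon=0$. At $\varepsilon=0$, the expression $E$ depends on its arguments only through $W$. The variation of $W$ in the direction $h$ is then
$$(1-\partial_x)(h+\tau\nu_h)-\tau\nu_h=(1-\partial_x)\partial_x\hat v ,$$
which is also its variation when $\hat v$ is added to $\psi$. Thus $\|L_2h-P^0\hat v\|_Y\le C\varepsilon\|h\|_{H^{l+3}}$. Finally,
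$$P'-P^0=\big[(P-P^0)-\chi(P^--B^2+2B)\big]+\chi(\varepsilon^2\Lambda^2-2\varepsilon B\Lambda).$$
On $x\le0$, the bracket is a differential operator in $\partial_x$ and $\nabla$ with $O(\varepsilon\tau)$ coefficients. The last term annihilates $v^\parallel$. Since $\mathcal K$ is finite-dimensional,
$$\|(P'-P^0)\hat v\|_Y\le C\varepsilon\|e^{x/2}v^\parallel\|_{H^{l+4}}.$$

So $f\mapsto(\phi,h)$ is a uniformly bounded right inverse up to an error of norm $O(\varepsilon^{1/6})$. A Neumann series removes the error. ∎

**Proof of Theorem A.** By (5), Lemmas 2 and 3, and the contraction principle, for small $\varepsilon$ there is a real solution of $\mathcal E(\phi,h)=0$ with $\|(\phi,h)\|_X\le C\varepsilon^{1/2}$.

The proof of Lemma 2 shows that $(\omega-\omega_*)/(1+\tau)$, $W-W_*$ and $p-p_*$ are uniformly small. So Lemma 1 applies. By our choice of $l$, the resulting metric has local potentials of class $C^6$. It is then smooth, by elliptic regularity for the csc equation. ∎

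## 6. Toric cones

The notation in the last two sections is independent of §§2–5.

A compact toric Sasaki manifold has a strictly convex rational moment cone $\mathcal C=\bigcap_j\{\lambda_j\ge0\}\subset\mathbb R^{m+1}$ with simple cross-sections. Its possible Reeb fields are the linear forms $\xi$ that are positive on $\mathcal C\setminus0$.

Give $P_\xi=\mathcal C\cap\{\xi=1\}$ a Lebesgue measure $dz$. Give its $j$-th facet the measure $d\sigma$ with $|d\sigma\wedge d\lambda_j|=dz$. Following Donaldson [D], put
$$\mathcal F(f)=\int_{\partial P_\xi}f\,d\sigma-\int_{P_\xi}sf\,dz,$$
where $s$ is the unique affine function for which $\mathcal F$ vanishes on affine functions.

Call $P_\xi$ *uniformly stable* if there are $c>0$ and an interior point $o$ such that $\mathcal F(f)\ge c\int_{\partial P_\xi}f\,d\sigma$ for all continuous convex $f\ge f(o)=0$. Dilating about $o$, one then gets $\mathcal F(f)>0$ for every non-affine, lower semicontinuous convex $f$ that is integrable on the boundary.

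We use the following consequence of the work of Chen–Cheng and He.

**Theorem** ([L2, Theorem 1.1]). *A compact labelled simple polytope admits a symplectic potential with affine scalar curvature if and only if it is uniformly stable.*

For rational $\xi$, such a potential is an extremal Kähler metric on the toric orbifold with labelled polytope $P_\xi$.

**Proposition 4.** *For every strictly convex cone with rational labels $\lambda_j$ and simple cross-sections, there is a rational $\xi$ such that $P_\xi$ is uniformly stable.*

*Proof.* We use induction on $m$. If $m=1$, then $\mathcal F(f)=\int Hf''$, where $H$ is a polynomial of degree at most three that vanishes at both endpoints with positive inward derivatives. Such an $H$ is positive inside the interval, which gives uniform stability.

Let $m\ge2$. Choose rational coordinates $(y,z)\in\mathbb R\times\mathbb R^m$ with $\lambda_0=y$, and write $\lambda_j=\lambda_j'(z)+c_jy$ for $j\ne0$. Apply the induction hypothesis to the facet $\mathcal C\cap\{y=0\}$. It gives a rational $\xi'(z)$ for which
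$$B=\mathcal C\cap\{y=0,\ \xi'=1\}$$
is uniformly stable, with functional $\mathcal F_B$. We show that $\xi=y+\varepsilon\xi'$ works for all small rational $\varepsilon>0$. Suppose it fails along a sequence $\varepsilon\to0$. We pass to subsequences freely.

**Step 1: the limiting pyramid.** After replacing $z$ by $\varepsilon z$, the polytope becomes
$$P_\varepsilon=\{\xi'\le1,\ \ \lambda_j'+\varepsilon c_j(1-\xi')\ge0\ \text{ for } j\neq0\}.$$
It converges to the pyramid $P_0=\{\rho b:0\le\rho\le1,\ b\in B\}$, on which $dz=\rho^{m-1}d\rho\,db$.

The boundary measure is $db$ on $B$. On the union $\Sigma_\varepsilon$ of the other facets it is $\varepsilon\,d\sigma_\varepsilon$, where $d\sigma_\varepsilon$ is uniformly comparable to Euclidean area. On the sides of $P_0$ the limiting measure is $d\sigma_0=\rho^{m-2}d\rho\,d\sigma_B$.

Put $s_0(\rho)=(m+1)((m+2)\rho-m)$, regarded as an affine function of $z$ through $\rho=\xi'(z)$. For continuous convex $u$ on $[0,1]$, integration by parts gives
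$$u(1)-\int_0^1s_0\,u\,\rho^{m-1}d\rho=\int_0^1\rho^{m+1}(1-\rho)\,u''\ \ge0.\tag{7}$$
In particular $\int_Bf\,db=\int_{P_0}s_0f\,dz$ for affine $f$. The moments of $P_\varepsilon$ differ from those of $P_0$ by $O(\varepsilon)$. So the affine function of $P_\varepsilon$ satisfies $s_\varepsilon=s_0+O(\varepsilon)$, and we may assume $(s_\varepsilon-s_0)/\varepsilon\to\dot s$.

**Step 2: a decomposition along segments.** Since $B$ is simple, a partition of unity gives a smooth map $a:B\to\ker\xi'$ with $\lambda_j'(a)=-c_j$ near each facet $\{\lambda_j'=0\}$ of $B$. Since the cross-sections of $\mathcal C$ are simple, the remaining $\lambda_j'$ are positive on $B$.

Fix a large $K\ge\sup\|Da\|$. For $0\le e\le1/K$, the map $b\mapsto b+ea(b)$ is a diffeomorphism from $B$ onto $\{\xi'=1,\ \lambda_j'+ec_j\ge0\}$. Indeed, it is an embedding into that polytope which takes boundary to boundary. Hence
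$$\Gamma_\varepsilon(\rho,b)=\bar\rho\,b+\varepsilon(1-\bar\rho)\,a(b),\qquad \bar\rho=\rho+K\varepsilon(1-\rho),$$
is a diffeomorphism from $[0,1]\times B$ onto $P_\varepsilon\cap\{\xi'\ge K\varepsilon\}$. It is affine in $\rho$. The remaining part $N_\varepsilon$ of $P_\varepsilon$ lies within $O(\varepsilon)$ of the origin, so $s_\varepsilon<0$ there.

The Jacobian of $\Gamma_\varepsilon$ is
$$J_\varepsilon=(1-K\varepsilon)\det\big(\bar\rho I+\varepsilon(1-\bar\rho)Da\big)\ge(1-K\varepsilon)\rho^{m-1}.\tag{8}$$
Define $k_\varepsilon$ by $\varepsilon k_\varepsilon=s_0(\rho)\rho^{m-1}-(s_\varepsilon\circ\Gamma_\varepsilon)J_\varepsilon$. Then the functional of $P_\varepsilon$ splits as
$$\mathcal F_\varepsilon(f)=\mathcal M_\varepsilon(f)-\int_{N_\varepsilon}s_\varepsilon f\,dz+\varepsilon\mathcal R_\varepsilon(f),\tag{9}$$
where
$$\mathcal M_\varepsilon(f)=\int_Bf\,db-\iint s_0\rho^{m-1}f\circ\Gamma_\varepsilon\,d\rho\,db,$$
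$$\mathcal R_\varepsilon(f)=\int_{\Sigma_\varepsilon}f\,d\sigma_\varepsilon+\iint k_\varepsilon\,f\circ\Gamma_\varepsilon\,d\rho\,db .$$
By (7) and the sign of $s_\varepsilon$ on $N_\varepsilon$, the first two terms of (9) are nonnegative for convex $f\ge0$.

We also have
$$k_\varepsilon\ge-CJ_\varepsilon.\tag{10}$$
For $\rho\ge\frac14$ this holds because $k_\varepsilon$ is bounded. For $\rho\le\frac14$ we have $s_0<0$, so (8) gives
$$\varepsilon k_\varepsilon\ge\Big(\frac{s_0(\rho)}{1-K\varepsilon}-s_\varepsilon\circ\Gamma_\varepsilon\Big)J_\varepsilon\ge-C\varepsilon J_\varepsilon.$$

**Step 3: the first-order term.** The functions $k_\varepsilon$ converge uniformly to
$$k_0=-\dot s(\rho b)\rho^{m-1}-s_0(\rho)(1-\rho)\rho^{m-2}\operatorname{div}a+(\text{a function of }\rho).$$
Let $\mathcal R_0$ be the corresponding limit functional. It vanishes on affine functions, by (9) and $|N_\varepsilon|=O(\varepsilon^m)=o(\varepsilon)$.

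Taking $u=1-\rho$ in (7) gives $\int_0^1s_0(1-\rho)\rho^{m-1}d\rho=0$. So the term with $\operatorname{div}a$ drops out of $\int_0^1\rho k_0\,d\rho$, and this integral is affine in $b$. Consequently
$$\mathcal R_0\big(\rho\,g(b)\big)=\tfrac1m\mathcal F_B(g).\tag{11}$$
Indeed, both sides have the same boundary term, have affine interior densities, and vanish for affine $g$.

**Step 4: compactness.** Fix $o$ in the interior of $P_0$. By assumption there are continuous convex functions $f_\varepsilon\ge f_\varepsilon(o)=0$ with
$$\int_Bf_\varepsilon\,db+\int_{\Sigma_\varepsilon}f_\varepsilon\,d\sigma_\varepsilon=1,\qquad\mathcal F_\varepsilon(f_\varepsilon)\le\varepsilon^2.\tag{12}$$
They increase along rays from $o$. So for $0\le e\le1$, the integral of $f_\varepsilon$ outside the dilate $o+(1-e)(P_\varepsilon-o)$ is at most $Ce$. We may therefore assume that $f_\varepsilon\to f$ locally uniformly inside $P_0$, and that $\int_{P_\varepsilon}f_\varepsilon\to\int_{P_0}f$.

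Extend $f$ to the boundary by its radial limits from $o$. This is its lower semicontinuous extension. Monotonicity along rays gives the first inequality below. Fatou's lemma, applied to $(k_\varepsilon+CJ_\varepsilon)f_\varepsilon\circ\Gamma_\varepsilon\ge0$, gives the second:
$$\liminf\int_{\Sigma_\varepsilon}f_\varepsilon\,d\sigma_\varepsilon\ge\int_{\Sigma_0}f\,d\sigma_0,\qquad\liminf\iint k_\varepsilon f_\varepsilon\circ\Gamma_\varepsilon\ge\iint k_0f(\rho b).\tag{13}$$

By (9), (10) and (12), $\mathcal M_\varepsilon(f_\varepsilon)\to0$ and $\limsup\mathcal R_\varepsilon(f_\varepsilon)\le0$. The first fact and (7) show that $f$ is affine along every interior ray from the origin. A lower semicontinuous convex function tends to $f(0)$ along all such rays. So $f(\rho b)=f(0)+\rho g(b)$ with $g$ convex.

By (11) and (13), $\mathcal F_B(g)\le0$. Thus $g$ is affine, and hence so is $f$. Since $f\ge f(o)=0$, we get $f=0$.

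The second inequality in (13) and $\limsup\mathcal R_\varepsilon(f_\varepsilon)\le0$ now force $\int_{\Sigma_\varepsilon}f_\varepsilon\,d\sigma_\varepsilon\to0$. By (8),
$$\int_Bf_\varepsilon\,db\le\mathcal M_\varepsilon(f_\varepsilon)+C\int_{P_\varepsilon}f_\varepsilon\,dz\to0 .$$
This contradicts (12). ∎

**Proof of Theorem B.** Take $\xi$ from Proposition 4. Change the Reeb field to $\xi$ while keeping the CR structure of $S$. This preserves the complex manifold $C(S)$ and its hypersurface $\{r=1\}$ (see [HeS, ACL]), and hence the domain $U_1$.

By the theorem quoted above, the quotient of $S$ by the flow of $\xi$ has an extremal metric in its Kähler class. Its pullback $\alpha$ is a transverse Kähler deformation of the new Sasaki structure, which proves (1). Theorem A applied with this $\alpha$ proves (2) for $U_1$. All the original domains $U_\gamma$ are biholomorphic to $U_1$. ∎

## 7. Proof of Theorem C

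Suppose a toric Sasaki structure with Reeb field $\xi$ has constant scalar curvature. Donaldson's integration by parts [D, L1] gives
$$\frac MV\int_{P_\xi}f\,dz\le\int_{\partial P_\xi}f\,d\sigma\quad\text{for all continuous convex }f,\tag{14}$$
where $M=\sigma(\partial P_\xi)$ and $V=|P_\xi|$. We construct a cone for which (14) fails for every $\xi$.

**The cone.** Let $c_1,\dots,c_4$ be $(1,0,1)$, $(0,1,1)$, $(-1,0,1)$, $(0,-1,1)$. For small $\beta>0$ put $v_i^\pm=c_i+\beta(c_{i\pm1}-c_i)$, with indices mod $4$. Let $\mathcal C$ be the cone over the octagon $v_1^-,v_1^+,\dots,v_4^-,v_4^+$.

Label the facet spanned by consecutive vertices $v,v'$ by $\mu^{-1}\det(v,v',\cdot)$. Take $\mu=1$ for the edges $v_1^-v_1^+$ and $v_3^-v_3^+$, and $\mu=\beta$ for the other six.

The vertices of $P_\xi$ are $v/\xi(v)$. Normalize area so that a triangle has area equal to half the absolute determinant of its vertices. Then the edge $vv'$ has measure $\mu/(\xi(v)\xi(v'))$.

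**Failure of (14).** Implied constants below are independent of $\beta$ and $\xi$. Scale $\xi$ so that $\xi(0,0,1)=1$; then $|\xi|\asymp1$. By symmetry assume $\xi(c_3),\xi(c_4)\ge1$.

Put $a_\pm=1/\xi(v_1^\pm)$ and $b_\pm=1/\xi(v_2^\pm)$. These numbers are $\gtrsim1$, and
$$|a_+^{-1}-a_-^{-1}|+|b_+^{-1}-b_-^{-1}|\lesssim\beta.\tag{15}$$
Triangulating from $(0,0,1)$ gives
$$V\asymp a_-+b_++a_+b_-+\beta(a_-a_++b_-b_+),\qquad M\gtrsim\beta V,\qquad M\gtrsim a_-a_++\beta b_-b_+ .$$

Assume (14). Apply it to $f=\max(\ell,0)$, where $\ell$ is a unit linear form that is positive at $v_4^\pm$.

* If $\ell$ vanishes at $v_3^+$ and $v_1^-$, then $\int f\,dz\gtrsim a_-$ and $\int f\,d\sigma\lesssim\beta a_-$. So $M\lesssim\beta V$. After absorbing small terms,
$$a_-a_++\beta b_-b_+\lesssim\beta(b_++a_+b_-).\tag{16}$$
* If $\ell$ vanishes at $v_2^+$ and $v_1^-$, then $\int f\,dz\gtrsim a_-b_+$ and $\int f\,d\sigma\lesssim1+\beta(a_-+b_+)$. Since $M/V\gtrsim\beta$,
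$$\min(a_-,b_+)\lesssim\beta^{-1/2}.\tag{17}$$

Suppose $b_+\ge a_+b_-$. Then (16) gives $b_-\lesssim1$, and (15) gives $b_+\lesssim1$. So (16) reads $1\lesssim\beta$.

Suppose instead $b_+<a_+b_-$. Then (16) gives $a_-\lesssim\beta b_-$ and $b_+\lesssim a_+$. With (15), either alternative in (17) yields $b_+\lesssim\beta^{-1/2}$, and then $b_-\lesssim\beta^{-1/2}$. So $1\lesssim a_-\lesssim\beta^{1/2}$.

Both conclusions are false for small $\beta$.

**Smoothness.** Fix such a $\beta$. The estimates above hold, with uniform constants, after any sufficiently small perturbation of the eight labels. Condition (14) is also unchanged when all labels are multiplied by a common factor.

It therefore suffices to find integral labels in some dilate of a given open box in $\mathbb R^{24}$, such that consecutive labels are linearly independent modulo every prime. The excluded locus has codimension two, and its complement has points over every $\mathbb F_p$. By Ekedahl's sieve [Ek], the integer points that avoid such a locus modulo all primes have positive density in large dilates of the box.

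The resulting cone is good in Lerman's sense. So it is the moment cone of a smooth compact toric Sasaki $5$-manifold [Le]. ∎
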